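\documentclass[onecolumn,journal,11pt]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb,mathrsfs,amsthm}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Rm}{\mathbf{R}_m}
\newcommand{\Mon}{\mathcal{M}_m}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Bha}[1]{\mathcal{B}(#1)}
\newcommand{\degrad}{\preceq_{\mathrm{d}}}
\newcommand{\eqdef}{\stackrel{\text{def}}{=}}
\newcommand{\uv}{\boldsymbol{u}}
\newcommand{\yv}{\boldsymbol{y}}

\begin{document}

\title{A One-Step Proof that Polar Codes Are\\ Decreasing Monomial Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
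\maketitle

\begin{abstract}
A polar code is spanned by the evaluations of a set of monomials that depends on the channel.
Bardet, Dragoi, Otmani and Tillich proved that, for every binary-input symmetric channel, this set is
closed downwards for a certain partial order. The known proofs establish two local degradation rules,
propagate them through the polarization recursion, and chain them together. We give a proof that needs
none of these steps. For any two comparable monomials we write down one channel that degrades the
bit-channel of the smaller into that of the larger: it permutes the variables, multiplies by a monomial
and adds a random polynomial. Its correctness comes down to one inequality between sums of powers of two.
As complements, we show that comparable monomials never have the same Bhattacharyya parameter unless the
channel is perfect or useless, and that the proof applies unchanged to other decoding orders.
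\end{abstract}

\begin{IEEEkeywords}
Polar codes, decreasing monomial codes, universal partial order, channel degradation, Reed-Muller codes.
\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}

{\bf A channel-independent property of polar codes.}
Ar{\i}kan's construction \cite{A09} turns $2^m$ uses of a channel $W$ into $2^m$ bit-channels and keeps
the most reliable ones. In the formalism of Bardet, Dragoi, Otmani and Tillich \cite{BDOT16}, the
bit-channels $W^f$ are indexed by the monomials $f$ in $m$ binary variables, and the code is spanned by
the evaluations of the monomials that are kept. The main theorem of \cite{BDOT16} says that, whatever the
symmetric channel $W$, these monomials form a \emph{decreasing} set: one stays in the set when deleting a
variable from a monomial, or when replacing it by an unused variable of smaller index. Through this
theorem, the results of \cite{BDOT16} on duals, permutation groups and minimum weight codewords apply to
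polar codes. The underlying order also reduces the cost of constructing them \cite{S16,MHU19}.

{\bf Earlier proofs.}
The usual argument works with the two transforms $V\mapsto V^-$ and $V\mapsto V^+$, and has four parts:
\begin{enumerate}
\item $V^-$ is a degradation of $V^+$, as observed by Mori and Tanaka \cite{MT09};
\item $V^{-+}$ is a degradation of $V^{+-}$, as found independently in \cite{BDOT16} and by Sch\"urch \cite{S16};
\item both transforms preserve degradation \cite{K09,TV13}, so that these two rules can be applied in the
middle of a word of signs;
\item any two comparable monomials are joined by a chain of such applications.
\end{enumerate}
In \cite{BDOT16} the second rule is proved for blocks of any length, and the chain is built by two
inductions. Wu and Siegel \cite{WS19} gave another proof for monomials of equal degree. The theorem is
commonly quoted as the conjunction of the two rules, each with its own proof; see for instance
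\cite[Proposition 2]{MHU19}.

{\bf A single degrading channel.}
Our proof uses none of these four statements. It starts from Ar{\i}kan's original description of $W^f$,
which \cite{BDOT16} also uses: a receiver sees a noisy evaluation of a random polynomial, knows the
coefficients of the monomials above $f$, and wants the coefficient of $f$. Suppose that $f$ is smaller
than $g$ in the partial order. By permuting the variables and multiplying by a monomial, we can send $f$
to $g$ while sending every monomial below $f$ to a monomial below $g$. The receiver can carry out this
operation on the noisy word. After adding a random polynomial, it holds exactly an output of $W^g$.

The whole argument is Lemma~\ref{lem:map} and formula \eqref{eq:degrading}. It treats equal and unequal
degrees together and passes through no intermediate channel. The only induction is the standard one
that identifies Ar{\i}kan's description with the recursive definition, which we include for completeness.

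{\bf Origin of the ideas.}
The individual operations are not new. Permuting positions and forgetting coefficients is the idea behind
the second rule \cite{BDOT16,S16}. Drawing fresh noise and applying the symmetry of the channel is how
\cite{BDOT16} compares $W^-$ with $W$. Camps, Mart\'inez-Moro and Sarmiento \cite[Section IV]{CMS19}
multiply by a variable, and resample outside its support, to compare the bit-channels of one
algebraic-geometric kernel; they then pass to longer codes by induction. Lemma~\ref{lem:map} is in the
spirit of the classical proof that generic initial ideals are Borel-fixed \cite[Section 15.9]{E95}.
What is new here, to our knowledge, is that one map handles an arbitrary comparable pair, so that the
local rules, their propagation and the chain all become unnecessary.

{\bf Ties and other decoding orders.}
The proof is complete at the end of Section~\ref{sec:decreasing}. Section~\ref{sec:further} draws two
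further conclusions from the same construction. First, the way in which ties between bit-channels are
broken is irrelevant to the theorem, except for perfect and useless channels. Second, the argument also
gives the ordering proved by Abbe and Ye \cite{AY20} for the successive decoding of Reed-Muller codes.

\section{Monomial Codes, Bit-Channels and Polar Codes}\label{sec:polar}

This section fixes the notation, which mostly follows \cite{BDOT16}. It contains nothing new.

\medskip
{\bf Monomial codes.}
Let $\Rm=\F_2[x_0,\dots,x_{m-1}]/(x_0^2-x_0,\dots,x_{m-1}^2-x_{m-1})$. The set $\Mon$ of square-free
monomials is a basis of $\Rm$. For $I\subseteq\Mon$, the \emph{monomial code} $\CC(I)$ is the span of the
vectors $(f(\uv))_{\uv\in\F_2^m}$ with $f\in I$. We write $\ind(f)$ for the set of indices of the
variables of $f$, and we number the monomials by
\[
\nu(f)\eqdef\sum_{i\in\ind(f)}2^i .
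\]
The notation $e<f$ (``$e$ is below $f$'') means $\nu(e)<\nu(f)$; this is a total order. For $P\in\Rm$,
we denote by $P_f$ the coefficient of $f$ in $P$, and we put $P_{>f}\eqdef\sum_{e>f}P_e\,e$.

\medskip
{\bf Channels.}
Throughout, $W$ is a memoryless channel with input alphabet $\F_2$ and discrete output alphabet $\Yc$.
It is \emph{symmetric}: some involution $\pi$ of $\Yc$ satisfies $W(y|1)=W(\pi(y)|0)$ for all $y$.
Thus $\pi$ turns a sample of $W(\cdot|c)$ into a sample of $W(\cdot|c+1)$. A \emph{noisy copy} of
$P\in\Rm$ is a family $\yv=(y_{\uv})_{\uv\in\F_2^m}$ whose entries, given $P$, are independent with
$y_{\uv}\sim W(\cdot|P(\uv))$.

The \emph{Bhattacharyya parameter} of a binary-input channel $V$ is
$\Bha{V}\eqdef\sum_z\sqrt{V(z|0)V(z|1)}$. A channel $V'$ is a \emph{degradation} of $V$, written
$V'\degrad V$, if $V'(z'|b)=\sum_z D(z'|z)V(z|b)$ for some channel $D$.

\medskip
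{\bf Bit-channels.}
The two transforms of a binary-input channel $V$ are
\begin{align*}
V^+(z_1,z_2,c_2|c_1)&\eqdef\tfrac12\,V(z_1|c_1)\,V(z_2|c_1+c_2),\\
V^-(z_1,z_2|c_2)&\eqdef\tfrac12\sum_{c_1\in\F_2}V(z_1|c_1)\,V(z_2|c_1+c_2).
\end{align*}
The \emph{bit-channel} $W^f$ of $f\in\Mon$ is obtained from $W$ by applying, for $i=m-1,\dots,0$ in turn,
the transform $-$ if $x_i$ divides $f$ and the transform $+$ otherwise. In \cite{A09} bit-channels are
defined by the following description, and the recursion is derived from it.

\begin{proposition}[{\cite[Proposition 3]{A09}}]\label{prop:model}
Up to a renaming of its outputs, $W^f$ is the following channel. On input $b$, draw $P\in\Rm$ uniformly
subject to $P_f=b$, and output $(\yv,P_{>f})$, where $\yv$ is a noisy copy of $P$.
\end{proposition}

\begin{IEEEproof}
For $m=0$ both channels are $W$. For $m\geq1$, take $P$ uniform and write $P=A+x_0B$ and
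$f\in\{e,x_0e\}$, where $A$, $B$ and $e$ do not involve $x_0$. Let $V$ be the channel reached after the
first $m-1$ transforms. The restrictions of $P$ to $x_0=0$ and $x_0=1$ are $A$ and $A+B$. They are
independent and uniform, and the two halves $\yv^0,\yv^1$ of $\yv$ are noisy copies of them. By induction,
given $c_1=A_e=P_e$ and $c_2=B_e=P_{x_0e}$, the pairs
\[
z_1=(\yv^0,A_{>e}),\qquad z_2=(\yv^1,(A+B)_{>e})
\]
are independent outputs of $V$ on the inputs $c_1$ and $c_1+c_2$. Since $P_{>x_0e}=A_{>e}+x_0B_{>e}$, the
output $(z_1,z_2)$ of $V^-$ is a renaming of $(\yv,P_{>x_0e})$. Since $P_{>e}=P_{>x_0e}+c_2x_0e$, the
output $(z_1,z_2,c_2)$ of $V^+$ is a renaming of $(\yv,P_{>e})$.
\end{IEEEproof}

\medskip
{\bf Polar codes.}
\begin{definition}\label{def:polar}
List the monomials $f\in\Mon$ by increasing value of $\Bha{W^f}$, breaking ties by increasing $\nu(f)$.
The \emph{polar code} of length $2^m$ and dimension $k$ for $W$ is $\CC(I)$, where $I$ consists of the
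first $k$ monomials of the list.
\end{definition}

No rule for ties is specified in \cite{BDOT16}. One is needed when $\Bha{W}\in\{0,1\}$, since all the
bit-channels are then tied. For every other channel, Theorem~\ref{th:main} below holds with any rule
(Section~\ref{sec:ties}).

\section{Polar Codes Are Decreasing}\label{sec:decreasing}

\begin{definition}[\cite{BDOT16}]\label{def:order}
Let $f=x_{i_1}\cdots x_{i_s}$ with $i_1<\dots<i_s$. We write $f\preceq g$ if $g$ has a divisor
$g^*=x_{j_1}\cdots x_{j_s}$ with $j_1<\dots<j_s$ and $i_\ell\leq j_\ell$ for every $\ell$. A set
$I\subseteq\Mon$ is \emph{decreasing} if $g\in I$ and $f\preceq g$ imply $f\in I$. In that case $\CC(I)$
is a \emph{decreasing monomial code}.
\end{definition}

Our aim is the following result, which is Theorem 1 of \cite{BDOT16}.

\begin{theorem}\label{th:main}
For every binary-input symmetric channel, every length $2^m$ and every dimension, the polar code is a
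decreasing monomial code.
\end{theorem}

As in \cite{BDOT16}, we obtain it from a stronger statement about degradation.

\begin{proposition}\label{prop:degradation}
If $f\preceq g$, then $W^g\degrad W^f$.
\end{proposition}

\subsection{Proof of Proposition \ref{prop:degradation}}

Write $g=hg^*$ with $g^*$ as in Definition~\ref{def:order}. Let $\sigma$ be the permutation of
$\{0,\dots,m-1\}$ that maps $\ind(f)$ increasingly onto $\ind(g^*)$, and the complement of $\ind(f)$
increasingly onto the complement of $\ind(g^*)$. Define a linear map $T:\Rm\to\Rm$ by
\[
T(P)\eqdef h\cdot P(x_{\sigma(0)},\dots,x_{\sigma(m-1)}).
\]
It sends monomials to monomials, and $T(f)=g$.

\begin{lemma}\label{lem:map}
If $e<f$, then $T(e)<g$.
\end{lemma}

\begin{IEEEproof}
For $i\in\ind(f)$ we have $\sigma(i)\geq i$, by Definition~\ref{def:order}. For $j\notin\ind(f)$ we have
$\sigma(j)\leq j$. Otherwise $\sigma$ would inject $\{j,\dots,m-1\}$ into $\{j+1,\dots,m-1\}$, because an
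index $i\geq j$ has $\sigma(i)\geq i>j$ if it lies in $\ind(f)$, and $\sigma(i)\geq\sigma(j)>j$ if it
does not. So $2^{\sigma(i)}-2^i$ is nonnegative on $\ind(f)$ and nonpositive elsewhere, and
\[
\nu(T(e))-\nu(e)\;\leq\;\nu(h)+\sum_{i\in\ind(e)}\bigl(2^{\sigma(i)}-2^i\bigr)
\;\leq\;\nu(h)+\sum_{i\in\ind(f)}\bigl(2^{\sigma(i)}-2^i\bigr)\;=\;\nu(g)-\nu(f).
\]
Adding $\nu(e)<\nu(f)$ gives $\nu(T(e))<\nu(g)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition \ref{prop:degradation}]
Put $\uv^\sigma=(u_{\sigma(0)},\dots,u_{\sigma(m-1)})$, so that $T(P)(\uv)=h(\uv)P(\uv^\sigma)$.
The degrading channel $D$ receives an output $(\yv,P_{>f})$ of $W^f$. It draws $R\in\Rm$ uniformly
subject to $R_g=0$, computes $S=T(P_{>f})+R$, and outputs $(\yv',R_{>g})$, where
\begin{equation}\label{eq:degrading}
y'_{\uv}\eqdef
\begin{cases}
\pi^{S(\uv)}(y_{\uv^\sigma}) & \text{if } h(\uv)=1,\\
\text{a fresh sample of } W(\cdot|S(\uv)) & \text{if } h(\uv)=0.
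\end{cases}
\end{equation}
Let $b=P_f$ be the input of $W^f$. No entry of $\yv$ is used twice, so given $P$ and $R$ the $y'_{\uv}$
are independent, and in both cases $y'_{\uv}\sim W(\cdot\,|\,h(\uv)P(\uv^\sigma)+S(\uv))$. Hence $\yv'$
is a noisy copy of
\[
P'\eqdef T(P)+S=bg+L+R,\qquad\text{where } L=\sum_{e<f}P_e\,T(e).
\]
By Lemma~\ref{lem:map}, $L$ involves only monomials below $g$. As $R$ is independent of $L$, the
polynomial $P'$ is uniform subject to $P'_g=b$, and $P'_{>g}=R_{>g}$. By Proposition~\ref{prop:model},
$(\yv',R_{>g})$ is distributed as the output of $W^g$ on input $b$.
\end{IEEEproof}

\begin{example}
Take $m=3$, $f=x_1$ and $g=x_0x_2$, so that $W^f=W^{+-+}$ and $W^g=W^{-+-}$. The map $T$ exchanges $x_1$
with $x_2$ and multiplies by $x_0$. The monomials below $f$ are $1$ and $x_0$, and both are sent to
$x_0<g$. The channel $D$ reuses four of the eight received symbols and draws the other four afresh.
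\end{example}

\subsection{Proof of Theorem \ref{th:main}}

\begin{IEEEproof}[Proof of Theorem \ref{th:main}]
Let $g\in I$ and $f\preceq g$ with $f\neq g$. For each output $z'$ of $W^g$,
Proposition~\ref{prop:degradation} and the Cauchy-Schwarz inequality give
\begin{equation}\label{eq:CS}
\sum_z D(z'|z)\sqrt{W^f(z|0)\,W^f(z|1)}\;\leq\;\sqrt{W^g(z'|0)\,W^g(z'|1)}.
\end{equation}
Summing over $z'$ yields $\Bha{W^f}\leq\Bha{W^g}$. Also $\nu(f)<\nu(g)$, by Definition~\ref{def:order}.
So $f$ comes before $g$ in the list of Definition~\ref{def:polar}, and $f\in I$.
\end{IEEEproof}

\begin{remark}
Degradation cannot raise the mutual information or lower the optimal bit error probability. The theorem
therefore also holds when the bit-channels are ranked from best to worst by either of these quantities,
with ties broken by $\nu$.
\end{remark}

\section{Further Properties of the Degrading Channel}\label{sec:further}

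\subsection{Ties}\label{sec:ties}

The next result shows that, for a channel that is neither perfect nor useless, \emph{every} choice of $k$
monomials with smallest Bhattacharyya parameters is a decreasing set.

\begin{proposition}\label{prop:strict}
Assume $0<\Bha{W}<1$. If $f\preceq g$ and $f\neq g$, then $\Bha{W^f}<\Bha{W^g}$.
\end{proposition}

\begin{IEEEproof}
Use the notation of Definition~\ref{def:order}. If $g\neq g^*$, let $g'$ be $g$ with one variable of
$g/g^*$ deleted. Otherwise take the least $\ell$ with $i_\ell<j_\ell$, note that $x_{j_\ell-1}$ does not
divide $g$, and let $g'$ be $g$ with $x_{j_\ell}$ replaced by $x_{j_\ell-1}$. In both cases
$f\preceq g'\preceq g$. Since $\Bha{W^f}\leq\Bha{W^{g'}}$, we may assume that $f=g'$.

Let $p(\lambda)=\lambda^2$, and let $q(\lambda)$ be either $2\lambda-\lambda^2$ or
$2\lambda/(1+\lambda^2)$. These are increasing bijections of $(0,1)$. On this interval $p<q$, and also
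$q\circ p<p\circ q$, because $p(q(\lambda))-q(p(\lambda))$ equals respectively
\[
2\lambda^2(1-\lambda)^2\qquad\text{or}\qquad
\frac{2\lambda^2(1-\lambda^2)^2}{(1+\lambda^2)^2(1+\lambda^4)}.
\]
For a monomial $e$, let $\phi_e$ be the map that applies, for $i=m-1,\dots,0$ in turn, $q$ if $x_i$
divides $e$ and $p$ otherwise. The map $\phi_f$ is obtained from $\phi_g$ by replacing one $q$ by $p$, or
one $p\circ q$ by $q\circ p$. Hence $\phi_f<\phi_g$ on $(0,1)$, for either choice of $q$.

Suppose first that $W$ is an erasure channel, meaning that each output either determines the input or is
equally likely under both inputs. Its erasure probability is $\Bha{W}$. If $V$ is an erasure channel,
then so are $V^+$ and $V^-$: the first erases when both uses of $V$ do, and the second when at least one
does. So $\Bha{W^e}=\phi_e(\Bha{W})$ with $q(\lambda)=2\lambda-\lambda^2$, and the claim follows.

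Otherwise, by symmetry, some $a\in\Yc$ has likelihood ratio $\lambda=W(a|1)/W(a|0)\in(0,1)$. Take
$q(\lambda)=2\lambda/(1+\lambda^2)$. If an output $z$ of $V$ has ratio $\mu$, then the output $(z,z,0)$
of $V^+$ has ratio $p(\mu)$, and the output $(z,z)$ of $V^-$ has ratio $q(\mu)$. So the output
$z_e=((a,\dots,a),0)$ of $W^e$ has ratio $\phi_e(\lambda)$. Moreover $D(z_g|z_f)>0$, since in
\eqref{eq:degrading} it may happen that $R=0$ and all fresh samples equal $a$. If
$\Bha{W^f}=\Bha{W^g}$, then \eqref{eq:CS} is an equality at $z'=z_g$, so the two vectors
$\bigl(D(z_g|z)W^f(z|b)\bigr)_z$, $b=1,0$, are proportional. But their entries at $z_f$ are in the ratio
$\phi_f(\lambda)$, while their sums are in the ratio $\phi_g(\lambda)\neq\phi_f(\lambda)$, a
contradiction.
\end{IEEEproof}

\subsection{Other Decoding Orders}

Lemma~\ref{lem:map} uses only that the weights $2^i$ are positive and increase with $i$. Replace them by
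any weights $0<w_0<\dots<w_{m-1}$ with distinct subset sums. This gives another total order on $\Mon$,
and we may \emph{define} the bit-channels for this order by the description in
Proposition~\ref{prop:model}. They need not come from the transforms $\pm$, yet
Proposition~\ref{prop:degradation} holds for them with the same proof.

For instance, $w_i=2^m-2^{m-1-i}$ corresponds to decoding the coefficients by decreasing degree. After
reversing the numbering of the variables, this is the order in which Abbe and Ye decode Reed-Muller codes.
Proposition~\ref{prop:degradation} then yields their ordering of the conditional entropies
\cite[Section III of the arXiv version]{AY20}. The orderings for polar codes and for Reed-Muller codes
thus have a common proof.

\begin{thebibliography}{99}

\bibitem{A09}
E.~Ar{\i}kan, ``Channel polarization: A method for constructing capacity-achieving codes for symmetric
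binary-input memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~7, pp.~3051--3073, 2009.

\bibitem{BDOT16}
M.~Bardet, V.~Dragoi, A.~Otmani, and J.-P. Tillich, ``Algebraic properties of polar codes from a new
polynomial formalism,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2016, pp.~230--234. Full version:
arXiv:1601.06215.

\bibitem{S16}
C.~Sch\"urch, ``A partial order for the synthesized channels of a polar code,'' in \emph{Proc. IEEE Int.
Symp. Inf. Theory}, 2016, pp.~220--224.

\bibitem{MHU19}
M.~Mondelli, S.~H. Hassani, and R.~L. Urbanke, ``Construction of polar codes with sublinear complexity,''
\emph{IEEE Trans. Inf. Theory}, vol.~65, no.~5, pp.~2782--2791, 2019. arXiv:1612.05295.

\bibitem{MT09}
R.~Mori and T.~Tanaka, ``Performance of polar codes with the construction using density evolution,''
\emph{IEEE Commun. Lett.}, vol.~13, no.~7, pp.~519--521, 2009.

\bibitem{K09}
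S.~B. Korada, ``Polar codes for channel and source coding,'' Ph.D. dissertation, EPFL, 2009.

\bibitem{TV13}
I.~Tal and A.~Vardy, ``How to construct polar codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~10,
pp.~6562--6582, 2013.

\bibitem{WS19}
W.~Wu and P.~H. Siegel, ``Generalized partial orders for polar code bit-channels,'' \emph{IEEE Trans.
Inf. Theory}, vol.~65, no.~11, pp.~7114--7130, 2019.

\bibitem{CMS19}
E.~Camps, E.~Mart\'inez-Moro, and E.~Sarmiento, ``Vard{\o}hus codes: Polar codes based on Castle curves
kernels,'' arXiv:1901.06923, 2019.

\bibitem{E95}
D.~Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}. Springer, 1995.

\bibitem{AY20}
E.~Abbe and M.~Ye, ``Reed-Muller codes polarize,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~12,
pp.~7311--7332, 2020. arXiv:1901.11533.

\end{thebibliography}

\end{document}
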